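\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mx}{\mathfrak{X}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ldr}[1]{{\pounds}_{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

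\title{The structure of natural lifts of Dorfman brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jotz Lean and Kirchhoff-Lukat identified Dorfman brackets on $TM\oplus E^*$
with natural lifts to linear sections of $TE\oplus T^*E\to E$. Their lifts are
only known to be $\R$-linear. We prove that, over a connected manifold, they
are always continuous, and we determine their form. If $M$ is not compact,
every natural lift is a differential operator of order at most $2\rk E+3$.
This bound is optimal up to an additive constant. If $M$ is compact of
dimension at least two, a natural lift is the sum of a natural lift of this
kind and of at most $\rk E$ integral terms, which are classified by
finite-dimensional embedding tensors. The circle is a true exception.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Courant \cite{Cou} and Dorfman \cite{Dor} found their bracket on sections of
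$TM\oplus T^*M$ while studying Dirac structures. It has since become the first
member of a large family. Exceptional generalised geometry, for instance,
describes gauge transformations of supergravity by brackets on bundles
$TM\oplus E^*$, where $E^*$ is built from differential forms (see \cite{Bar}).
All these brackets satisfy the Leibniz rule in the second entry and the Jacobi
identity in Leibniz form. Jotz Lean and Kirchhoff-Lukat \cite{JK} call any
$\R$-bilinear bracket with these two properties, and with anchor $\pr_{TM}$, a
\emph{Dorfman bracket}. Their main theorem says that such a bracket is the same
thing as a \emph{natural lift}
\[
\Xi\colon\Gamma(TM\oplus E^*)\to\Gamma^l_E(TE\oplus T^*E),
\]
that is, a lift which carries it to the Courant-Dorfman bracket over $E$.

The axioms impose no regularity on the first entry, and so $\Xi$ is merely an
$\R$-linear map between spaces of sections. Without a surjective anchor this
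cannot be helped. If the anchor is zero, the bracket can be non-local
\cite[Appendix C]{JK}, and it can even involve an arbitrary linear map
\cite[\S4]{GKP}. Regularity is therefore usually assumed. Baraglia's
classification \cite{Bar} concerns brackets that are of first order and locally
split. The Loday algebroids of Grabowski, Khudaverdyan and Poncin \cite{GKP},
whose local structure was recently studied by Lima \cite{Lim}, are of first
order by definition.

This paper shows that for Dorfman brackets no such assumption is needed. Our
main result (Theorem \ref{main}) strengthens the theorem of \cite{JK}, under
its original hypotheses, as follows.

\begin{theorem*}
Let $M$ be a connected manifold of dimension $n\geq1$ and let $E\to M$ have
rank $r$. The natural lift $\Xi$ of any Dorfman bracket on $TM\oplus E^*$ is
continuous. More precisely:
\begin{enumerate}
\item If $M$ is not compact, $\Xi$ is a differential operator of order at most
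$2r+3$.
\item If $M$ is compact and $n\geq2$, then
\[
\Xi(\nu)=\Xi_0(\nu)+\sum_{i=1}^{s}\Bigl(\int_M\langle\alpha_i,\nu\rangle\Bigr)
\widetilde{\psi_i},\qquad s\leq r,
\]
with smooth vector-valued densities $\alpha_i$ and core-linear sections
$\widetilde{\psi_i}$. Here $\Xi_0$ is a uniquely determined differential
operator of order at most $2r+3$, and it is itself the natural lift of a
Dorfman bracket. The natural lifts with given $\Xi_0$ correspond bijectively to
the embedding tensors of a finite-dimensional representation attached to
$\Xi_0$.
\item If $M$ is the circle, $\Xi$ is the sum of a differential operator and an
integral operator whose kernel is smooth up to the diagonal from each side.
\end{enumerate}
\end{theorem*}

Moreover, the brackets in (1), and those of the lifts $\Xi_0$ in (2), have
constant coefficients in suitable local frames. For given $n$ and $r$ their
germs all arise from one finite system of quadratic equations (Corollary
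\ref{germs}).

The closest earlier results concern actions of the Lie algebra of vector
fields, and are due to \v Cap and Slov\'ak \cite{CS}, Janssens \cite{Jan}, and
Bouaziz and Rocha \cite{BR}. A Dorfman bracket need not come with such an
action by a splitting, even locally. We discuss the relation in
\S\ref{links}.

Section \ref{sec:local} treats local brackets, Section \ref{sec:kernel}
determines the non-local part of an arbitrary bracket, and Section
\ref{sec:main} contains the classification. The examples of Section
\ref{sec:examples} show that $s=r$ occurs for every $r\geq2$, that the order
$2r-3$ occurs for every $r\geq2$, and that (2) fails on the circle. We do not
determine the best additive constant in the order bound, nor do we classify the
brackets on the circle.

\subsection*{Notation and conventions}
Manifolds are smooth, second countable and without boundary. Throughout, $M$ is
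connected of dimension $n\geq1$, $E\to M$ has rank $r$, and
\[
Q=TM\oplus E^*,\qquad \rho=\pr_{TM}\colon Q\to TM.
\]
Spaces of sections carry the $C^\infty$-topology, but linear maps are never
assumed to be continuous. For a vector bundle $W$, we write $\Gamma_c(U,W)$ for
the sections with compact support in an open set $U$, and $\Der(W)$ for the
vector bundle whose sections are the derivations of $W$. We set
$W'=W^*\otimes|\Lambda|$, where $|\Lambda|$ is the bundle of densities on $M$.
A \textbf{box} is a coordinate domain that is a product of open intervals.

\section{Preliminaries on Dorfman brackets and natural lifts}
\begin{definition}
A \textbf{Dorfman bracket} is an $\R$-bilinear bracket on $\Gamma(Q)$ such that
$\ad_p=\lb p,\cdot\rb$ is a derivation of $Q$ with symbol $\rho(p)$, and
\begin{equation}\label{jacobi}
\ad_{\lb p,q\rb}=[\ad_p,\ad_q]
\end{equation}
for all $p,q\in\Gamma(Q)$. It is \textbf{local} if the linear map
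$\ad\colon\Gamma(Q)\to\Gamma(\Der(Q))$ is local, i.e.~does not increase
supports.
\end{definition}

The symbols in \eqref{jacobi} give $\rho\lb p,q\rb=[\rho(p),\rho(q)]$. We use
Peetre's theorem \cite{Pee} (see also \cite[\S19]{KMS}): a local linear map
between the spaces of smooth sections of two vector bundles is, near each
point, a differential operator of finite order with smooth coefficients. In
particular, local Dorfman brackets restrict to open sets.

Let $\mathcal D_\nu$ be the derivation of $Q^*=E\oplus T^*M$ dual to $\ad_\nu$.
For $\nu=(X,\varepsilon)$, the linear section $\Xi(\nu)$ of
$TE\oplus T^*E\to E$ is defined in \cite{JK} by
\begin{equation}\label{lift}
\Xi(\nu)(e(m))=\bigl(T_meX(m),\dr_{e(m)}\ell_\varepsilon\bigr)
-\bigl(\mathcal D_\nu(e,0)\bigr)^\uparrow(e(m)),\qquad e\in\Gamma(E).
\end{equation}
Here $\ell_\varepsilon$ is the linear function on $E$ given by $\varepsilon$,
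and $\tau^\uparrow$ is the vertical lift of $\tau\in\Gamma(E\oplus T^*M)$.

\begin{theorem}[{\cite[Proposition 4.1, Theorem 4.2]{JK}}]\label{JKthm}
Formula \eqref{lift} defines a bijection between the $\R$-linear maps $\Xi$
sending each $\nu$ to a linear section over $\nu$, and the $\R$-bilinear
brackets for which $\ad_p$ is a derivation with symbol $\rho(p)$ and
$\rho\lb p,q\rb=[\rho(p),\rho(q)]$. The bracket is a Dorfman bracket if and
only if $\Xi$ is \textbf{natural}, i.e.
$\lb\Xi(p),\Xi(q)\rb=\Xi\lb p,q\rb$ with the Courant-Dorfman bracket on the
left.
\end{theorem}

\begin{remark}\label{dictionary}
The linear sections are the sections of a vector bundle
$\widehat E\cong\Der(E^*)\oplus J^1E^*$ over $M$ \cite[\S3.4]{JK}. With
$\Hom(TM,E^*)\subset J^1E^*$, formula \eqref{lift} reads
\[
\Xi(\nu)=\bigl(\ad_\nu|_{E^*},\ j^1\varepsilon+\pr_{E^*}\circ\ad_\nu|_{TM}\bigr).
\]
The remaining component of $\ad_\nu$ is $[X,\rho(\cdot)]$. So for $k\geq1$, the
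lift $\Xi$ is a differential operator of order at most $k$ if and only if $\ad$
is. Adding $\phi\in\Gamma(\Hom(Q,E^*))$ to $\ad_\nu$ adds to $\Xi(\nu)$ the
\textbf{core-linear} section $\widetilde{\phi^*}$, where
$\widetilde{\phi^*}(e(m))=(\phi^*e)^\uparrow(e(m))$. We can therefore work with
$\ad$.
\end{remark}

Each $p\in\Gamma(Q)$ defines a derivation $\cL_p$ of $Q'$ with symbol
$\rho(p)$:
\begin{equation}\label{dual}
\langle\cL_p\alpha,q\rangle=\ldr{\rho(p)}\langle\alpha,q\rangle
-\langle\alpha,\lb p,q\rb\rangle .
\end{equation}
We have $[\cL_p,\cL_q]=\cL_{\lb p,q\rb}$. If $q$ has compact support, then
$\int\langle\cL_p\alpha,q\rangle=-\int\langle\alpha,\lb p,q\rb\rangle$ by
Stokes' theorem.

\begin{lemma}\label{uc}
Suppose that the symbols of a family of derivations of $W$ span $TM$ over a
connected open set $\Omega$. If a section of $W$ over $\Omega$ is annihilated
by the family and vanishes at one point, then it is zero.
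\end{lemma}
\begin{proof}
Locally, $n$ of the derivations are the covariant derivatives of a connection
along a frame. The section is parallel, so its zero set is open and closed.
\end{proof}

\section{Local Dorfman brackets}\label{sec:local}
We begin with a normal form. Its proof is the parallel frame argument of the
splitting theorems for Lie algebroids \cite{Fer} and Loday algebroids
\cite[\S4]{Lim}, which turns out to work in any order.

\begin{proposition}\label{normal}
Consider a local Dorfman bracket, and coordinates $x_1,\dots,x_n$ centred at
$m\in M$. Over a box $U$ around $m$ there is a trivialisation
$Q|_U\cong U\times V$ in which $\rho$ is a constant map $V\to\R^n$ and
\begin{equation}\label{const}
\lb p,q\rb=\sum_{i}\rho(p)_i\,\partial_iq+\sum_\gamma B_\gamma(\partial^\gamma p)\,q,
\end{equation}
with finitely many constants $B_\gamma\in\Hom(V,\End V)$. Moreover
$\partial_n=\ad_a$ for a section $a$ that depends only on $x_n$.
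\end{proposition}
\begin{proof}
Take $U$ so small that $\ad$ has finite order on it. We construct sections
$a_1,\dots,a_n$ over $U$ with $\rho(a_j)=\partial_j$ and $\lb a_i,a_j\rb=0$ for
$i<j$. Put $a_1=(\partial_1,0)$, and suppose that $a_1,\dots,a_{j-1}$ are
given. The derivations $\ad_{a_i}$, $i<j$, commute by \eqref{jacobi}. They thus
form a flat partial connection in the directions $x_1,\dots,x_{j-1}$. Let $a_j$
be the parallel section that equals $(\partial_j,0)$ on
$\{x_1=\dots=x_{j-1}=0\}$. Since $[\partial_i,\rho(a_j)]=\rho\lb a_i,a_j\rb=0$
for $i<j$, we have $\rho(a_j)=\partial_j$ on $U$.

Now $\ad_{a_1},\dots,\ad_{a_n}$ form a flat connection, and we trivialise by
its parallel sections. Then $\ad_{a_i}=\partial_i$, and $a=a_n$ depends only on
$x_n$. The anchor is constant because it preserves brackets. Finally
\eqref{jacobi} gives $\ad_{\partial_ip}=[\partial_i,\ad_p]$. So the
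$\End V$-valued differential operator
$p\mapsto\ad_p-\sum_i\rho(p)_i\partial_i$ commutes with all $\partial_i$, and
has constant coefficients.
\end{proof}

\begin{theorem}\label{order}
For every local Dorfman bracket, $\ad$ has order at most $2r+3$.
\end{theorem}
The proof is given in Appendix \ref{app:order}.

\begin{corollary}\label{germs}
Let $V=\R^n\oplus\R^r$, with projection $\rho$ to $\R^n$. Up to isomorphism,
the germs of local Dorfman brackets are exactly the brackets \eqref{const} for
which $B(\xi)=\sum_\gamma\xi^\gamma B_\gamma$ has degree at most $2r+3$ and
satisfies
\begin{align*}
\rho\bigl(B(\xi)(u)v\bigr)&=-\xi(\rho v)\,\rho u,\\
B(\xi+\eta)\bigl(\eta(\rho u)v+B(\xi)(u)v\bigr)
&=\eta(\rho u)B(\eta)(v)-\xi(\rho v)B(\xi)(u)\\
&\qquad+[B(\xi)(u),B(\eta)(v)]
\end{align*}
for all $u,v\in V$ and $\xi,\eta\in(\R^n)^*$.
\end{corollary}
\begin{proof}
For a bracket \eqref{const}, both sides of \eqref{jacobi} are bidifferential
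operators with constant coefficients. They agree if and only if they agree on
all $p=e^{\xi(x)}u$, $q=e^{\eta(x)}v$. The two equations are the first and
zeroth order parts of the resulting identity. Now use Proposition \ref{normal}
and Theorem \ref{order}.
\end{proof}

\section{The kernel of a Dorfman bracket}\label{sec:kernel}
In this section the Dorfman bracket is arbitrary. We show that $\ad$ has a
smooth kernel off the diagonal, and then we study this kernel near the
diagonal.

\subsection{Invariant functionals}
Our source of continuity is the following statement, which is proved in
Appendix \ref{app:funct}.

\begin{proposition}\label{functionals}
Let $\nabla_1,\dots,\nabla_N$ be derivations of a vector bundle $W\to M$ whose
symbols span $TM$ over an open set $\Omega$. Let $\lambda\colon\Gamma(W)\to\R$
be a linear map with $\lambda\circ\nabla_i=0$ for all $i$.
\begin{enumerate}
\item There is a unique smooth section $\alpha$ of $W'$ over $\Omega$ such that
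$\lambda(s)=\int\langle\alpha,s\rangle$ for all $s\in\Gamma_c(\Omega,W)$.
\item If $C\subset\Omega$ is closed in $M$ and has no compact connected
component, then $\lambda(s)=0$ for every section $s$ supported in $C$.
\end{enumerate}
\end{proposition}

We write $\ad_q(x)\in\Der(Q)_x$ for the value of $\ad_q$ at $x\in M$.

\begin{proposition}\label{kernel}
For each $x\in M$ there is a smooth section $k_x$ of
$Q'\otimes\Hom(Q_x,E_x^*)$ over $M\setminus\{x\}$ such that
\[
\ad_q(x)=\int\langle k_x,q\rangle\qquad\text{for all }
q\in\Gamma_c(M\setminus\{x\},Q).
\]
If $M$ is not compact, then the bracket is local.
\end{proposition}
\begin{proof}
Choose vector fields $X_1,\dots,X_N$ that vanish at $x$ and span $TM$
elsewhere, and put $p_i=(X_i,0)$. The map $D\mapsto[\ad_{p_i},D]$ is a
derivation of the bundle $\Der(Q)$ with symbol $X_i$. It therefore induces an
endomorphism $A_i$ of $\Der(Q)_x$, and \eqref{jacobi} gives
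$\ad_{\lb p_i,q\rb}(x)=A_i(\ad_q(x))$. Set
\[
W=Q\otimes\Der(Q)_x^*,\qquad \nabla_i=\ad_{p_i}\otimes1-1\otimes A_i^*,\qquad
\lambda(q\otimes w)=\langle w,\ad_q(x)\rangle.
\]
Then $\lambda\circ\nabla_i=0$, and Proposition \ref{functionals}(1) with
$\Omega=M\setminus\{x\}$ yields $k_x$. If $q$ vanishes near $x$, then near $x$
the symbol of $\ad_q$ is zero and $\rho\circ\ad_q=0$. So $k_x$ has values in
$\Hom(Q_x,E_x^*)$.

Let $M$ be non-compact and let $q$ vanish near $x$. Then $q$ is supported in
the complement $C$ of a small open coordinate ball around $x$. For $n\geq2$ the
set $C$ is connected and non-compact, and for $n=1$ it consists of two closed
rays. Hence $\ad_q(x)=0$ by Proposition \ref{functionals}(2).
\end{proof}

\subsection{The kernel on a compact manifold}
Assume now that $M$ is compact, so that each $M\setminus\{x\}$ is connected. A
section supported near one point may act at all other points. We therefore work
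with the subspaces
\[
N^l_x=\{p\in\Gamma(Q)\mid\text{the $l$-jet of $\ad_p$ at $x$ is zero}\},
\]
which have finite codimension in $\Gamma(Q)$. Since $[\ad_p,\cdot]$ is a
derivation of $\Der(Q)$ with symbol $\rho(p)$, we have
\begin{equation}\label{N}
\lb\Gamma(Q),N_x^{l+1}\rb\subset N^l_x,\qquad
\lb p,N^l_x\rb\subset N^l_x\quad\text{if }\rho(p)(x)=0.
\end{equation}

\begin{lemma}\label{span}
The anchors of the elements of $N^l_x$ span $T_yM$ for every $y\neq x$.
\end{lemma}
\begin{proof}
The space $\rho(N_x^l)$ has finite codimension in $\mx(M)$, so it contains a
vector field whose Taylor series at $y$ is non-zero. By \eqref{N} it is stable
under brackets with vector fields vanishing at $x$. Brackets with cut-off
coordinate vector fields produce an element that is non-zero at $y$. Its
brackets with vector fields vanishing at $x$ and $y$ take all values in $T_yM$.
\end{proof}

By a \textbf{component} of $k_x$ we mean a section $\langle w,k_x\rangle$ of
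$Q'$, for $w\in\Der(Q)_x^*$. The next lemma is the key step. It provides
differential equations for $k_x$ that do not degenerate at $x$.

\begin{lemma}\label{key}
Every component $\alpha$ of $k_x$ satisfies $\cL_p\alpha=0$ on
$M\setminus\{x\}$, for all $y\in M$ and all $p\in N^1_y$.
\end{lemma}
\begin{proof}
First let $y=x$. Then $\ad_{\lb p,q\rb}(x)=[\ad_p,\ad_q](x)=0$ for all $q$. So
$\int\langle\cL_p\alpha,q\rangle=0$ for all $q\in\Gamma_c(M\setminus\{x\},Q)$,
and $\cL_p\alpha=0$.

Now let $y\neq x$ and put $\beta=\cL_p\alpha$. Both $\ad_p$ and the $1$-jet of
$\rho(p)$ vanish at $y$, so $\beta(y)=0$ by \eqref{dual}. For $p'\in N_x^2$,
both $p'$ and $\lb p,p'\rb$ lie in $N^1_x$. The first case therefore gives
\[
\cL_{p'}\beta=\cL_p\cL_{p'}\alpha-\cL_{\lb p,p'\rb}\alpha=0.
\]
By Lemmas \ref{span} and \ref{uc}, $\beta=0$ on $M\setminus\{x\}$.
\end{proof}

\begin{proposition}\label{finite}
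Let $M$ be compact and $n\geq2$. Then $\ad_p=\ad^0_p+S(p)$, where $\ad^0$ is
local and
\[
S(p)=\sum_i\Bigl(\int_M\langle\alpha_i,p\rangle\Bigr)\phi_i
\]
with finitely many $\alpha_i\in\Gamma(Q')$ and $\phi_i\in\Gamma(\Hom(Q,E^*))$.
For each non-empty open set $U$, every value of $S$ is attained on
$\Gamma_c(U,Q)$.
\end{proposition}
\begin{proof}
Let $Z\subset\Gamma(Q')$ be the common kernel of the $\cL_p$ with
$p\in\bigcup_yN^1_y$. By Lemmas \ref{span} and \ref{uc}, a non-zero element of
$Z$ vanishes nowhere. So $Z$ has a finite basis $(\alpha_i)$, which stays
linearly independent on each non-empty open set $U$. Hence there are
$\nu_j\in\Gamma_c(U,Q)$ with $\int\langle\alpha_i,\nu_j\rangle=\delta_{ij}$.

We claim that every component $\alpha$ of $k_x$ extends smoothly to $M$. Choose
$y\neq x$ and $p\in N^1_y$ with $\rho(p)(x)\neq0$. On a box
$(-2\epsilon,2\epsilon)^n$ centred at $x$, choose coordinates and a frame of
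$Q'$ in which $\cL_p=\partial_1$. Lemma \ref{key} gives
\[
\alpha(x_1,x')=\alpha(-\epsilon,x')\qquad\text{for }x'\neq0.
\]
As $n\geq2$, this holds on the whole punctured box by continuity. The right
hand side is smooth on the box, which proves the claim. The extension lies in
$Z$ by Lemma \ref{key}.

Thus $k_x=\sum_i\alpha_i\otimes\phi_i(x)$ with
$\phi_i(x)\in\Hom(Q_x,E^*_x)$. Outside the support of $\nu_j$ we have
$\phi_j=\ad_{\nu_j}$. Since $U$ is arbitrary, $\phi_j$ is smooth. By
Proposition \ref{kernel}, $\ad-S$ is local. The last assertion follows from
$S(\nu_j)=\phi_j$.
\end{proof}

\begin{proposition}\label{circle}
Let $M=\R/\Z$, and pull all bundles back to $\R$. Then $k(x,y)=k_x(y)$ extends
smoothly from $x<y<x+1$ to $x\leq y\leq x+1$. The difference of $\ad$ and
\[
S(p)(x)=\int_x^{x+1}\langle k(x,\cdot),p\rangle
\]
is a differential operator.
\end{proposition}
\begin{proof}
Fix $(x_0,y_0)$ in the closed strip. By Lemmas \ref{span} and \ref{key} there
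is a section $p$, with $\rho(p)$ nowhere zero on a short interval $I\ni y_0$,
such that $\cL_pk_x=0$ for all $x$. Let $(\alpha_i)$ be a basis of solutions of
the ordinary differential equation $\cL_p\alpha=0$ on $I$. Then
$k_x=\sum_i\alpha_i\otimes\phi_i(x)$ on the interval $I\cap(x,x+1)$. For $x$
near $x_0$, this interval contains a fixed open interval $I'$. Choose $\nu_j$
supported in $I'$ with $\int\langle\alpha_i,\nu_j\rangle=\delta_{ij}$. Then
$\phi_j(x)=\ad_{\nu_j}(x)$ is smooth in $x$, so $k$ extends smoothly near
$(x_0,y_0)$. It follows that $S$ maps smooth sections to smooth sections. The
difference $\ad-S$ is local, and Peetre's theorem applies.
\end{proof}

\section{Natural lifts and embedding tensors}\label{sec:main}
Let $M$ be compact and let $\lb\cdot\,,\cdot\rb_0$ be a local Dorfman bracket,
with associated operators $\ad^0$ and $\cL^0$. Define
\begin{align*}
F&=\Gamma(Q)\big/\operatorname{span}\lb\Gamma(Q),\Gamma(Q)\rb_0,\\
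\mathfrak g&=\{\phi\in\Gamma(\End Q)\mid
\ad^0_{\phi p}=0\text{ and }[\ad^0_p,\phi]=0\text{ for all }p\in\Gamma(Q)\}.
\end{align*}
We write $\bar p\in F$ for the class of $p$.

\begin{lemma}\label{Fg}
Every linear form on $F$ is given by integration against a section of $Q'$, and
$\dim F\leq r$. The space $\mathfrak g$ is a finite-dimensional Lie algebra of
sections of $\Hom(Q,E^*)$, and it acts on $F$ by $\phi\bar p=\overline{\phi p}$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{functionals}(1) with $\Omega=M$ and
$\nabla_i=\ad^0_{p_i}$, for sections $p_i$ whose anchors span $TM$. It shows
that $F^*$ is the space of all $\alpha\in\Gamma(Q')$ with $\cL^0_p\alpha=0$ for
all $p$. Suppose that such an $\alpha$ vanishes on $E^*_m$ for some $m\in M$.
Let $\rho(p)$ be the Euler vector field of a chart centred at $m$. Then
$\lb p,q\rb_0(m)\equiv-q(m)$ modulo $E^*_m$, and \eqref{dual} gives
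$0=(n+1)\langle\alpha,q\rangle(m)$ for all $q$. So $\alpha=0$ by Lemma
\ref{uc}. Hence $\dim F^*\leq r$.

The space $\mathfrak g$ is closed under composition, and is finite-dimensional
by Lemma \ref{uc}. For $\phi\in\mathfrak g$, the symbol of $\ad^0_{\phi p}$ is
$\rho(\phi p)=0$. Finally $\phi\lb p,q\rb_0=\lb p,\phi q\rb_0$, so $\phi$ acts
on $F$.
\end{proof}

As in \cite{KS}, an \textbf{embedding tensor} is a linear map
$\mu\colon F\to\mathfrak g$ with
\[
\mu(\mu(u)v)=[\mu(u),\mu(v)]\qquad\text{for all }u,v\in F.
\]

\begin{theorem}\label{classification}
Let $M$ be compact and $n\geq2$. The formula
\[
\lb p,q\rb=\lb p,q\rb_0+\mu(\bar p)\,q
\]
defines a bijection from the pairs consisting of a local Dorfman bracket and an
embedding tensor for it, onto the set of all Dorfman brackets on $Q$.
\end{theorem}
\begin{proof}
Consider any bracket with $\ad_p=\ad^0_p+S(p)$, where $\ad^0$ is local and $S$
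has values in $\Gamma(\End Q)$. Put $\lb p,q\rb_0=\ad^0_pq$. Then
$\ad_{\lb p,q\rb}-[\ad_p,\ad_q]$ is the sum of
\begin{gather*}
J_1=\ad^0_{\lb p,q\rb_0}-[\ad^0_p,\ad^0_q],\qquad
J_2=\ad^0_{S(p)q}-[S(p),\ad^0_q],\qquad
J_3=-[\ad^0_p,S(q)],\\
J_4=S(\lb p,q\rb_0),\qquad J_5=S(S(p)q)-[S(p),S(q)].
\end{gather*}
All five terms vanish identically if and only if $\lb\cdot\,,\cdot\rb_0$
satisfies \eqref{jacobi} and $S(p)=\mu(\bar p)$ for an embedding tensor $\mu$.
So the map in the theorem is well defined. It is injective by Lemma \ref{Fg},
because a local operator with a smooth kernel is zero.

For surjectivity, decompose a Dorfman bracket as in Proposition \ref{finite}.
Then $J_1+\dots+J_5=0$, and we must separate the terms. Fix $x\in M$. By
locality, $J_1$ and $J_3$ vanish at $x$ if $p$ vanishes near $x$. Likewise
$J_1$ and $J_2$ vanish at $x$ if $q$ vanishes near $x$.

If $p$ and $q$ vanish near $x$ and have disjoint supports, then also $J_4=0$,
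and so $J_5(x)=0$. But $(p,q)\mapsto J_5(x)$ is given by a smooth kernel on
$M\times M$. We have just seen that this kernel vanishes at all $(y,z)$ with
$x,y,z$ distinct. So it is zero. As $x$ is arbitrary, $J_5=0$.

Consequently $J_4(x)=0$ whenever $p$ and $q$ vanish near $x$. Define $\cL^0_p$
from $\ad^0_p$ by \eqref{dual}. For all $p$ and $q$,
\[
J_4(x)=-\int_M\langle\beta_p,q\rangle,\qquad
\beta_p=\sum_i\cL^0_p\alpha_i\otimes\phi_i(x).
\]
So $\beta_p=0$ on $M\setminus\{x\}$ if $p$ vanishes near $x$. Since $\beta_p$
depends locally on $p$, the same holds for all $p$, and then $\beta_p=0$ by
continuity. Thus $J_4=0$.

Now $J_2(x)=0$ whenever $p$ vanishes near $x$. The term $J_2$ depends on $p$
only through $S(p)$, and $S$ attains all its values on such sections. Hence
$J_2=0$. The same argument, applied to $q$, gives $J_3=0$. Finally $J_1=0$.
\end{proof}

We can now state and prove the main result in full.

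\begin{theorem}\label{main}
The natural lift $\Xi$ of every Dorfman bracket on $TM\oplus E^*$ is
continuous, and the following statements hold.
\begin{enumerate}
\item If $M$ is not compact, $\Xi$ is the composition of $j^{2r+3}$ with a
vector bundle morphism $J^{2r+3}Q\to\widehat E$.
\item If $M$ is compact and $n\geq2$, the natural lifts are exactly the maps
\[
\Xi(\nu)=\Xi_0(\nu)+\widetilde{\mu(\bar\nu)^*},
\]
where $\Xi_0$ is a natural lift of order at most $2r+3$, and $\mu$ is an
embedding tensor for the bracket of $\Xi_0$. The pair $(\Xi_0,\mu)$ is unique,
and the second summand is a sum of at most $r$ terms
$(\int_M\langle\alpha_i,\nu\rangle)\widetilde{\psi_i}$.
\item If $M=\R/\Z$, then $\nu\mapsto\Xi(\nu)-\widetilde{S(\nu)^*}$ is a
differential operator, with $S$ as in Proposition \ref{circle}.
\end{enumerate}
\end{theorem}
\begin{proof}
We pass from brackets to lifts by Theorem \ref{JKthm} and Remark
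\ref{dictionary}. Then (1) follows from Proposition \ref{kernel} and Theorem
\ref{order}. Statement (2) follows from Theorems \ref{classification} and
\ref{order} and Lemma \ref{Fg}. Statement (3) is Proposition \ref{circle}. The
three cases are exhaustive, and all operators appearing in them are continuous.
\end{proof}

\subsection{Links to known results on Lie algebras of vector fields}\label{links}
An action of $\mx(M)$ on $E^*$ by derivations defines the Dorfman bracket
$\lb(X,\varepsilon),(Y,\eta)\rb=([X,Y],X\cdot\eta)$. For such actions, locality
and finite order are known. Janssens \cite{Jan} proves them for homomorphic
lifts of compactly supported vector fields to a principal bundle. Bouaziz and
Rocha \cite{BR} obtain the order bound $r^2$ in the algebraic setting, and
order bounds for natural bundles go back to \cite{Ter,ET}. These results do not
address the dependence of a bracket on $\varepsilon$. That dependence is
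responsible for the non-local terms, and for the growth $2r$ of the order in
Example \ref{ex:order}.

Proposition \ref{finite} is analogous to a theorem of \v Cap and Slov\'ak
\cite[\S4]{CS}. In dimension at least two, they show that a linear operator on
compactly supported sections of a natural bundle that commutes with Lie
derivatives is a natural differential operator up to integrals. There the
action is given in advance, and is local. Here $Q$ is not assumed to be natural,
the action is the unknown operator $\ad$ itself, and it can be non-local. Lemma
\ref{key} deals with this difficulty. The argument of Lemma \ref{span} is
classical and goes back to Shanks and Pursell \cite{SP}.

\section{Examples}\label{sec:examples}
We use a standard construction of Leibniz algebras \cite{LP}. Let a Lie algebra
$\mathfrak h$ act on $Q$ by derivations. Let
$\pi\colon\Gamma(Q)\to\mathfrak h$ be an equivariant linear map such that
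$\pi(p)$ acts with symbol $\rho(p)$. Then $\lb p,q\rb=\pi(p)\cdot q$ is a
Dorfman bracket, since $\pi(\pi(p)\cdot q)=[\pi(p),\pi(q)]$.

\begin{example}[$r$ integrals are needed]
Let $M$ be compact, and let $\mathfrak k$ be a Lie algebra of dimension $r$
with trivial centre. For $r\geq2$ one can take $\R\ltimes\R^{r-1}$, with $\R$
acting by scalars. Put $E^*=|\Lambda|\otimes\mathfrak k$,
$\mathfrak h=\mx(M)\oplus\mathfrak k$ and $\pi(X,a)=(X,\int_Ma)$. We obtain the
Dorfman bracket
\[
\lb(X,a),(Y,b)\rb=\Bigl([X,Y],\ \ldr{X}b+\Bigl[\int_Ma,\,b\Bigr]\Bigr).
\]
Its non-local part has rank $r$.
\end{example}

\begin{example}[Order $2r-3$]\label{ex:order}
Let $M=\R$ and $l\geq0$. Let $A$ be the bundle of differential operators
$\Omega^1(M)\to\Omega^1(M)$ of order at most $l$. Put $E^*=A\oplus T^*M$, so
that $r=l+2$. The Lie algebra $\mathfrak h=\mx(M)\ltimes C^\infty(M)$ acts on
$Q$ by
\[
(X,g)\cdot(Y,R,\eta)=\bigl([X,Y],\ [\ldr{X},R]-Y(g),\ \ldr{X}\eta+R(\dr g)\bigr),
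\]
where $Y(g)$ is a multiplication operator. Indeed, the formula is natural, and
the actions of two functions commute because $Y(g)\dr g'=Y(g')\dr g$ in
dimension one.

For $P\in\Gamma(A)$, let $g_P\in C^\infty(M)$ be the formal adjoint of $P$
applied to $1$. If $P(u\,\dr t)=\sum_jP_ju^{(j)}\dr t$, then
$g_P=\sum_j(-1)^jP_j^{(j)}$. We have $g_{[\ldr{X},P]}=X(g_P)$, and $g_f=f$ for
a multiplication operator $f$. So $\pi(X,P,\theta)=(X,g_P)$ is equivariant. The
resulting Dorfman bracket contains the term $R(\dr g_P)$, which has order
$2l+1=2r-3$ in $P$.
\end{example}

\begin{example}[The circle]
Let $M=\R/\Z$, and let $L$ be the trivial line bundle with the flat connection
$\nabla=\dr+\dr t$. The map $\nabla\colon\Gamma(L)\to\Omega^1(M,L)$ is
bijective, with
\[
\nabla^{-1}(w\,\dr t)(x)=\frac1{e-1}\int_x^{x+1}e^{y-x}w(y)\,dy.
\]
Put $E^*=L\oplus(T^*M\otimes L)\oplus\R\oplus L$. The Lie algebra
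$\mathfrak h=\mx(M)\ltimes\Gamma(L)$, with $[X,g]=\nabla_Xg$, acts on $Q$ by
\[
(X,g)\cdot(Y,f,\omega,u,v)=\bigl([X,Y],\ \nabla_Xf-\nabla_Yg,\
\nabla(\omega(X)),\ X(u),\ \nabla_Xv+ug\bigr).
\]
The map $\pi(Y,f,\omega,u,v)=(Y,f+\nabla^{-1}\omega)$ is equivariant. In the
resulting Dorfman bracket,
\[
\lb(0,0,\omega,0,0),(0,0,0,1,0)\rb=(0,0,0,0,\nabla^{-1}\omega).
\]
Suppose that $\nabla^{-1}=P+S$, with $P$ a differential operator and $S$ of
finite rank. Then $\Id-\nabla P=\nabla S$ is a differential operator of finite
rank, hence zero. This is impossible, as $\nabla P$ is zero or has positive
order. So Theorem \ref{main}(2) fails on the circle.
\end{example}

\begin{example}[A bracket that is nowhere split]
Baraglia \cite[\S3]{Bar} raises the problem of finding a local transitive
Leibniz algebroid that is not locally split. Take $M=\R^n$, $E^*=TM$ and
\[
\lb(X,X'),(Y,Y')\rb=\bigl([X,Y],\ [X,Y']+\dv(X)Y\bigr).
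\]
This is an action of $\mathfrak h=\mx(M)$, because the divergence is a cocycle.
So it is a Dorfman bracket, with $\pi=\rho$. Suppose that the image of a local
splitting $Y\mapsto(Y,AY)$ of the anchor is closed under the bracket. Then
$\ldr{X}A=-\dv(X)\Id$, and so $X(\operatorname{tr}A)=-n\dv(X)$ for all $X$.
This fails at a zero of $X$ with non-zero divergence. Thus the normal form of
Proposition \ref{normal} cannot always be chosen split.
\end{example}

\appendix

\section{On the proof of Theorem \ref{order}}\label{app:order}
The use of iterated commutators of $t^2\partial$ and $t^3\partial$ is familiar
from the theory of natural bundles \cite{Ter,ET}. The final interpolation is in
the spirit of the differentiators of Billig and Futorny \cite{BF}.

Fix $m\in M$ and let $d$ be the order of $p\mapsto\ad_p(m)$. We may assume
$d\geq1$. The symbol of order $d$ is a non-zero homogeneous polynomial on
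$T_m^*M$. Choose coordinates such that it is non-zero on $\dr x_n$, and apply
Proposition \ref{normal}. Put
\[
t=x_n,\qquad \partial=\partial_n,\qquad \ell=\dr x_n\circ\rho\in V^*,\qquad
K=\ker\rho\subset V,
\]
so that $\dim K=r$. The space $L$ of sections depending only on $t$ is closed
under the bracket \eqref{const}. Each $p\in L$ acts on $L$ by an operator
\[
D_p=\ell(p)\partial+\Phi_p(t),\qquad \Phi_p(t)\in\End V,
\]
and $[D_p,D_q]=D_{D_pq}$. So $\mathfrak d=\{D_p\mid p\in L\}$ is a Lie algebra.
It contains $D_a=\partial$, and $[\partial,D_p]=D_{p'}$. For $v\in V$ put
\[
b_j(v)=\Phi_{t^jv}(0).
\]
By the choice of coordinates, $b_d\neq0$.

\begin{lemma}\label{flag}
There is a flag $V=V^0\supset V^1\supset\dots\supset V^h=0$ with
$1\leq h\leq r+1$, and there are $A_1,A_2,A_3\in\End V$ with
$A_1V^i\subset V^i$ and $A_2V^i+A_3V^i\subset V^{i+1}$, such that $\mathfrak d$
contains
\begin{equation}\label{e12}
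e_1=t^2\partial+2tA_1+A_2,\qquad e_2=t^3\partial+3t^2A_1+3tA_2+A_3.
\end{equation}
\end{lemma}
\begin{proof}
Define $q_0,q_1,q_2\in L$ by $q_j(0)=0$ and $q_0'=a$, $q_1'=2q_0$,
$q_2'=3q_1$. Then $\rho(q_j)=t^{j+1}\partial_n$. Put $e_j=D_{q_j}$. From
$[\partial,D_p]=D_{p'}$ we get $e_0=t\partial+A_1$ and \eqref{e12}, with
$A_{j+1}=\Phi_{q_j}(0)$. For constant $v$,
\[
\rho(\Phi_pv)=[\rho(p),\rho(v)]=-\ell(v)\rho(p)'.
\]
At $t=0$ this shows that $A_1K\subset K$ and $A_2V+A_3V\subset K$.

The operator $[e_0,\cdot]$ acts on $t^{j+1}\partial$ by the scalar $j$, and on
$t^j\End V$ by $j+[A_1,\cdot]$. It thus preserves the finite-dimensional space
of operators $f(t)\partial+\Phi(t)$ with $f$ scalar and with $f,\Phi$
polynomial of degree at most $3$. The projections of this space onto its real
generalised eigenspaces are polynomials in $[e_0,\cdot]$. So we may replace
$e_1$ and $e_2$ by their components for the eigenvalues $1$ and $2$, without
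leaving $\mathfrak d$. This preserves the form \eqref{e12}. It only replaces
$A_2$ and $A_3$ by their components for the eigenvalues $1$ and $2$ of
$[A_1,\cdot]$, and these still map $V$ into $K$.

Let $w_1<\dots<w_{h-1}$ be the distinct real parts of the eigenvalues of
$A_1|_K$. For $1\leq i<h$, let $V^i\subset K$ be the sum of the generalised
eigenspaces with real part at least $w_i$. Then $V^1=K$. Since $A_2$ and $A_3$
raise eigenvalues by $1$ and $2$, the flag has the required properties.
\end{proof}

\begin{lemma}\label{short}
For every $k\geq h+1$, the Lie algebra $\mathfrak d$ contains an operator
\[
D=t^{k+1}\partial+\sum_{j=k-h}^{k}t^j\phi_j,\qquad \phi_j\in\End V.
\]
\end{lemma}
\begin{proof}
For $i\geq0$ let $\mathcal F^i$ consist of the endomorphisms that map each
$V^l$ into $V^{l+i}$, where $V^l=0$ for $l\geq h$. Put
$\mathcal F^i=\mathcal F^0$ for $i<0$. We claim that for each $k\geq2$ there is
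an element $t^{k+1}\partial+\sum_{j=0}^kt^j\phi_j$ of $\mathfrak d$ with
$\phi_j\in\mathcal F^{k-1-j}$. For $k=2$ take $e_2$. To pass from $k$ to $k+1$,
apply $\frac1{k-1}[e_1,\cdot]$ and use
\begin{align*}
[e_1,t^{k+1}\partial]&=(k-1)t^{k+2}\partial-2t^{k+1}A_1,\\
[e_1,t^j\phi]&=t^{j+1}\bigl(j\phi+2[A_1,\phi]\bigr)+t^j[A_2,\phi],
\end{align*}
together with $A_1\in\mathcal F^0$ and $A_2\in\mathcal F^1$. Since
$\mathcal F^h=0$, the coefficients with $j<k-h$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Let $k\geq2h+2$, and take $D$ from Lemma \ref{short}. Write
$(j)_i=j!/(j-i)!$. For $0\leq i\leq h+1$, the $i$-fold commutator of $\partial$
with $D$ is
\[
D^{(i)}=(k+1)_i\,t^{k+1-i}\partial+\sum_{j=k-h}^k(j)_i\,t^{j-i}\phi_j
=:f\partial+\Psi\ \in\mathfrak d.
\]
Here $f(0)=0$ and $\Psi(0)=0$, because $j-i\geq k-2h-1\geq1$. If $i=0$, then
also $\Psi'(0)=0$.

Let $q=t^iv$ with $v\in V$. The zeroth order parts of
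$D_{D^{(i)}q}=[D^{(i)},D_q]$ give
\[
\Phi_{D^{(i)}q}=f\Phi_q'-\ell(q)\Psi'+[\Psi,\Phi_q].
\]
The right hand side vanishes at $t=0$, since $q(0)=0$ for $i\geq1$. On the
other hand,
\[
D^{(i)}q=i\,(k+1)_i\,t^kv+\sum_{j=k-h}^k(j)_i\,t^j\phi_jv .
\]
After division by $(k+1)_i$, the equation $\Phi_{D^{(i)}q}(0)=0$ becomes
\[
i\,b_k(v)+\sum_{j=k-h}^k\frac{j!}{(k+1)!}
\Bigl(\prod_{l=j+1}^{k+1}(l-i)\Bigr)\,b_j(\phi_jv)=0.
\]
The left hand side is a polynomial in $i$ of degree at most $h+1$. It vanishes
for the $h+2$ values $i=0,\dots,h+1$, and hence identically. At $i=k+1$ all the
products are zero, which leaves $(k+1)b_k(v)=0$. So $b_k=0$ for all
$k\geq2h+2$, and $d\leq2h+1\leq2r+3$.
\end{proof}

\section{On the proof of Proposition \ref{functionals}}\label{app:funct}
We adapt the usual computation of de Rham cohomology in top degree. The
connection in the following lemma need not be flat.

\begin{lemma}\label{box}
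Let $U\subset\R^n$ be a box, $U'\subset U$ a non-empty open set and $V$ a
finite-dimensional vector space. Given $A_1,\dots,A_n\in C^\infty(U,\End V)$,
put
\[
\mathcal B=\sum_j(\partial_j+A_j)\,C_c^\infty(U,V).
\]
There are $\theta\in C_c^\infty(U',\End V)$ and $\kappa\in C^\infty(U,\End V)$
such that
\[
s-\theta\int_U\kappa s\,dx\in\mathcal B\qquad\text{for all }s\in C_c^\infty(U,V).
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that
$U'=I_1'\times\dots\times I_n'$ is a box. The statement is invariant under a
smooth change of frame $G\colon U\to\operatorname{GL}(V)$. Solving
$\partial_1G=-A_1G$, we may therefore assume that $A_1=0$.

Choose $\chi(x_1)\in C_c^\infty(I_1')$ with integral $1$, and let $\pi$ denote
integration over $x_1$. Then
\begin{equation}\label{reduce}
s-\chi\,\pi s\in\partial_1C_c^\infty(U,V)\subset\mathcal B.
\end{equation}
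For $j\geq2$ put $\bar A_j=\pi(\chi A_j)$. If $v$ is a compactly supported
function of $x_2,\dots,x_n$, then
\[
\chi\,(\partial_j+\bar A_j)v=\chi\,\pi\bigl((\partial_j+A_j)(\chi v)\bigr),
\]
and this lies in $\mathcal B$ by \eqref{reduce}. Let $\bar\theta,\bar\kappa$ be
given by the induction hypothesis for $\bar A_2,\dots,\bar A_n$ and
$I_2'\times\dots\times I_n'$. Applying it to $\pi s$ and using \eqref{reduce},
we see that $\theta=\chi\bar\theta$ and $\kappa=\bar\kappa$ have the required
property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{functionals}]
Let $X_i$ be the symbol of $\nabla_i$. On a box $U\subset\Omega$, trivialise
$W$ and write $\partial_j=\sum_if_{ji}X_i$ with smooth $f_{ji}$. The operator
$u\mapsto\sum_i\nabla_i(f_{ji}u)$ has the form $\partial_j+A_j$. So by Lemma
\ref{box}, for any non-empty open $U'\subset U$, each $s\in\Gamma_c(U,W)$ can
be written as
\begin{equation}\label{push}
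s=\sum_i\nabla_iu_i+s',\qquad u_i\in\Gamma_c(U,W),\quad
s'=\theta\int_U\kappa s\,dx\in\Gamma_c(U',W).
\end{equation}

(1) We have $\lambda(s)=\lambda(s')$, and this is a fixed linear function of
the vector $\int_U\kappa s\,dx$. So on $\Gamma_c(U,W)$ the functional $\lambda$
is integration against a unique smooth section of $W'|_U$. These sections agree
on overlaps, and a partition of unity gives the claim.

(2) We may assume $C\neq\emptyset$. Cover $C$ by boxes $U_j\subset\Omega$ that
meet $C$, are relatively compact in $M$, and form a locally finite family in
$M$. Consider the graph in which two indices are adjacent when their boxes
meet. Each vertex has finitely many neighbours. Every component of the graph is
infinite, since a finite one would give a non-empty compact open subset of $C$.
Number the vertices $1,2,\dots$.

Let $c(j)\geq0$ be the largest integer $c$ such that $j$ lies in an infinite
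component of the graph with the vertices $1,\dots,c$ removed. For fixed $c$,
each finite component of this graph contains a neighbour of a removed vertex,
so there are only finitely many of them. Hence $c(j)\to\infty$. By K\"onig's
lemma there is an infinite path $j=j_0,j_1,\dots$ without repetitions that
avoids $1,\dots,c(j)$. Choose one such path for each $j$. Every vertex then
lies on only finitely many of the chosen paths.

Let $s$ be supported in $C$, and write $s=\sum_js_{j,0}$ with
$s_{j,0}\in\Gamma_c(U_j,W)$. Applying \eqref{push} along the path of $j$, we
obtain successively
\[
s_{j,l}=\sum_i\nabla_iu_{i,j,l}+s_{j,l+1},
\]
with $u_{i,j,l}\in\Gamma_c(U_{j_l},W)$ and
$s_{j,l+1}\in\Gamma_c(U_{j_l}\cap U_{j_{l+1}},W)$. The families $(s_{j,l})$ and
$(u_{i,j,l})$ are locally finite. Summing over $j$ and $l$ therefore gives
$s=\sum_{i=1}^N\nabla_iu_i$ with smooth sections $u_i=\sum_{j,l}u_{i,j,l}$.
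This sum over $i$ is finite, so $\lambda(s)=0$.
\end{proof}

\end{document}
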